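\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\trc}{\mathrm{tr}\,}

\begin{document}

\title{Dissipative hydrodynamics and stability of superflow for a U(N) invariant superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we formulate the nonlinear dissipative hydrodynamics of a U(N) invariant superfluid for any pattern of internal symmetry breaking, and use it to determine which superflows are stable. For a Bose condensate, the equations correct the spin current of Zhang and Zhang whenever the gas is not fully polarized. When all components have the same chemical potential, we prove that a uniform flow is linearly stable if and only if its $N\times N$ supercurrent matrix is proportional to the identity. The result holds for every thermodynamically stable equation of state and all positive transport coefficients. A stable mass current exists exactly when every unbroken generator is traceless. It therefore exists in a fully paired Fermi superfluid with even $N$, but not for odd $N$ or in a Bose condensate with $N\ge2$. Contrary to the usual reading of the Landau criterion, a phase with quadratic spin waves can carry a stable current. We also obtain the exact number of growing modes in a counterflow and, for the Bose condensate, their growth rate. In the Appendix, we show that equal sharing of the current among the components is also necessary for metastability in the microscopic theory.
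\end{abstract}

\section{Introduction}
A superfluid can move relative to its normal component without friction. In a one-component liquid this motion is described by two-fluid hydrodynamics \cite{Landau,Khalatnikov}, and a slow enough flow is stable against small perturbations.

The situation is less clear when there are several equivalent components, as in spinor Bose gases \cite{Ho} and SU(N) Fermi gases \cite{Honerkamp,Cazalilla}. The order parameter can then rotate in the internal space, and the circulation is tied to its texture \cite{MerminHo}. The long-wavelength dynamics of a multi-component Bose fluid was considered by Halperin \cite{Halperin}. General hydrodynamic frameworks for a broken non-Abelian symmetry were built with Poisson brackets \cite{Lebedev,Dzyaloshinskii} and, in the relativistic case, from the second law \cite{Jain}. More recently, Zhang and Zhang \cite{ZZ} gave a closed set of equations for superflow and magnetization in a U(N) invariant superfluid, together with its sound waves and spin waves.

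The equations of Ref.~\cite{ZZ} have three limitations. First, they contain no dissipation. Second, they describe a ferromagnet with one superfluid velocity and do not cover general pair condensates. Third, they transport the magnetization with the mean mass velocity, which we shall find to be correct only at full polarization.

Existing results also leave open which phases can carry a stable current. Topology tells whether a flow can be unwound, but not whether a barrier must be crossed on the way. In $^3$He-A, for example, the local stability of the flow depends on the elastic constants \cite{BHM}. Amado \textit{et al} \cite{Amado} found numerically that a holographic U(2) superfluid is unstable at arbitrarily small flow. They argued from the Landau criterion that the critical velocity vanishes in any system with a quadratic Goldstone mode. On the other hand, general stability conditions have been derived by treating phase gradients as thermodynamic variables \cite{Arean,Gouteraux,Gavassino}. In that setting, positive susceptibilities and positive entropy production guarantee stability \cite{Gouteraux}.

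In this paper, we remove the three limitations and solve the linear stability problem for uniform flows in all phases. The equations of motion follow the constructions of Refs.~\cite{Lebedev,Dzyaloshinskii,Jain}, written in a matrix form suited to this problem. The main new result is the necessary and sufficient criterion of Section~\ref{sec:stab}. It shows that a quadratic Goldstone mode does not exclude a stable current, and that thermodynamic stability does not guarantee one. We set $\hbar=1$ throughout.

\section{Hydrodynamics for a U(N) invariant superfluid with dissipation}\label{sec:gen}
The variables are the entropy density $s$, the momentum density $\mathbf g$, the order parameter $\phi$ and the Hermitian matrix of conserved densities
\begin{equation}
\hat n_{\sigma\sigma'}=\langle\psi^\dagger_{\sigma'}\psi_\sigma\rangle,\qquad n=\trc\hat n .
\end{equation}
The order parameter is a spatial scalar. It lies on an orbit $X=U(N)/H$ in a unitary representation, whose real inner product we write as $\langle\cdot,\cdot\rangle$. For a Hermitian matrix $\theta$, let $R_\theta\phi$ be the first-order change of $\phi$ under $\psi\to e^{i\theta}\psi$. For a Bose condensate and a pair condensate, respectively,
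\begin{equation}
R_\theta z=i\theta z,\qquad R_\theta\Delta=i(\theta\Delta+\Delta\theta^{T}).
\end{equation}
Every tangent vector of $X$ has the form $R_\theta\phi$. The unbroken generators form the set $\mathfrak h=\{Z:R_Z\phi=0\}$. Superfluidity means that the identity $I$ is not in $\mathfrak h$.

The energy density $\epsilon(s,\mathbf g,\hat n,\phi,\nabla\phi)$ is smooth and invariant under U(N) and under spatial rotations. Its differential is
\begin{equation}\label{deps}
d\epsilon=Tds+\mathbf v_n\cdot d\mathbf g+\trc(\hat\mu\,d\hat n)+\langle\lambda_j,d\partial_j\phi\rangle+\langle\lambda_0,d\phi\rangle .
\end{equation}
The variational derivative $E$ of the energy with respect to $\phi$ is the tangential part of $\lambda_0-\partial_j\lambda_j$. We define the supercurrent matrix $\hat\mathbf J$ and the torque $\hat\tau$ by
\begin{equation}\label{Jdef}
\trc(\hat J_j\theta)=\langle\lambda_j,R_\theta\phi\rangle,\qquad
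\trc(\hat\tau\theta)=\langle E,R_\theta\phi\rangle
\end{equation}
for all Hermitian $\theta$. Thus $\hat\tau=0$ is equivalent to $E=0$. The definition also shows that an unbroken charge has no supercurrent,
\begin{equation}\label{unbroken}
\trc(\hat\mathbf J Z)=0\qquad\mbox{for all }Z\in\mathfrak h .
\end{equation}

Inserting a constant rotation $\delta\hat n=i[\theta,\hat n]$, $\delta\phi=R_\theta\phi$ in Eq.~(\ref{deps}), we get
\begin{equation}\label{noether}
\hat\tau+\nabla\cdot\hat\mathbf J+i[\hat n,\hat\mu]=0 .
\end{equation}
Galilean invariance for particles of mass $m$ requires
\begin{equation}\label{galilei}
\epsilon(s,\mathbf g+mn\mathbf V,\hat n,\phi,\nabla\phi+m\mathbf VR_I\phi)=\epsilon+\mathbf V\cdot\mathbf g+\frac12mnV^2 .
\end{equation}
Differentiation with respect to $\mathbf g$ shows that this transformation adds $\mathbf V$ to $\mathbf v_n$. Differentiation with respect to $\mathbf V$ gives $\mathbf g=m(n\mathbf v_n+\trc\hat\mathbf J)$. The pressure $p=-\epsilon+Ts+\mathbf v_n\cdot\mathbf g+\trc(\hat\mu\hat n)$ obeys
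\begin{equation}\label{dp}
\partial_ip=s\partial_iT+g_j\partial_iv_{nj}+\trc(\hat n\partial_i\hat\mu)-\partial_j\langle\lambda_j,\partial_i\phi\rangle-\langle E,\partial_i\phi\rangle .
\end{equation}

Since $\mathbf g$ generates displacements and $\hat n$ generates local U(N) rotations, the Hamilton equations are
\begin{eqnarray}
\partial_ts=-\nabla\cdot(s\mathbf v_n),\label{id1}\\
\partial_t\hat n=-\nabla\cdot(\hat n\mathbf v_n)-i[\hat\mu,\hat n]+\hat\tau,\label{id2}\\
\partial_t\phi=-\mathbf v_n\cdot\nabla\phi-R_{\hat\mu}\phi,\label{id3}\\
\partial_tg_i=-\partial_j(g_iv_{nj})-g_j\partial_iv_{nj}-s\partial_iT-\trc(\hat n\partial_i\hat\mu)+\langle E,\partial_i\phi\rangle .\label{id4}
\end{eqnarray}
Let us contract these equations with $T$, $\hat\mu$, $E$ and $\mathbf v_n$, respectively, and add them. The commutator drops out of the trace, $\trc(\hat\mu\hat\tau)$ cancels $\langle E,R_{\hat\mu}\phi\rangle$, and the two terms $\langle E,\mathbf v_n\cdot\nabla\phi\rangle$ cancel each other. What remains is $-\nabla\cdot[(Ts+\mathbf v_n\cdot\mathbf g+\trc\hat\mu\hat n)\mathbf v_n]$. This cancellation holds for arbitrary values of the four fields $T,\hat\mu,E,\mathbf v_n$, a fact used in the Appendix.

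We now add a heat current $\mathbf j'_s$, a traceless diffusion current $\hat\mathbf J'$, a symmetric viscous stress $\Pi'$ and a relaxation term $Y$ tangent to $X$. Using Eqs.~(\ref{noether}) and (\ref{dp}), we arrive at
\begin{eqnarray}
\partial_t\hat n+\nabla\cdot(\hat n\mathbf v_n+\hat\mathbf J+\hat\mathbf J')=0,\label{h1}\\
\partial_tg_i+\partial_j\left(p\delta_{ij}+g_iv_{nj}+\langle\lambda_j,\partial_i\phi\rangle+\Pi'_{ij}\right)=0,\label{h2}\\
\partial_ts+\nabla\cdot(s\mathbf v_n+\mathbf j'_s/T)=D/T,\label{h3}\\
\partial_t\phi+\mathbf v_n\cdot\nabla\phi+R_{\hat\mu}\phi=Y .\label{h4}
\end{eqnarray}
The same contraction shows that energy is conserved, with current
\begin{equation}
j_{\epsilon i}=(\epsilon+p)v_{ni}-\langle\lambda_i,\partial_t\phi\rangle+j'_{si}+\trc(\hat\mu\hat J'_i)+\Pi'_{ij}v_{nj},
\end{equation}
when the dissipation function is
\begin{equation}\label{D}
D=-\mathbf j'_s\cdot\nabla T/T-\trc(\hat\mathbf J'\cdot\nabla\hat\mu)-\Pi'_{ij}\partial_jv_{ni}-\langle E,Y\rangle .
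\end{equation}
The four dissipative terms are linear in the four forces, namely $\nabla T$, the traceless part of $\nabla\hat\mu$, the symmetric part of $\nabla\mathbf v_n$, and $E$. Their coefficients are smooth functions of the local state that respect the symmetries. For $N=1$ these are Khalatnikov's equations \cite{Khalatnikov}.

We shall use only two properties of the state under study.
\begin{itemize}
\item[(A)] The Hessian of $\epsilon$ with respect to $(s,\mathbf g,\hat n,\nabla\phi)$ at fixed $\phi$ is positive definite.
\item[(B)] $D$ is a positive definite quadratic form in the four forces.
\end{itemize}
These are the usual conditions of thermodynamic stability and positive entropy production. If they hold at rest, they hold for all sufficiently slow flows.

\section{Hydrodynamics for a Bose condensate}\label{sec:bose}
Let $\phi=z$ be a unit vector in $\mathbb C^N$ with $N\ge2$, and let $P=zz^\dagger$. The unbroken generators are those with $Zz=0$. In equilibrium $\hat n=n_2I+MP$, where $n_2$ is the density of each uncondensed component and $M>0$ measures the magnetization. The superfluid velocity is $m\mathbf v_s=-iz^\dagger\nabla z$, and it obeys the Mermin--Ho relation \cite{MerminHo}
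\begin{equation}
m(\partial_iv_{sj}-\partial_jv_{si})=-i\,\trc(P[\partial_iP,\partial_jP]).
\end{equation}
Near equilibrium, and to second order in velocities and gradients,
\begin{equation}\label{ebose}
\epsilon=\epsilon_0(s,\hat n,P)+\frac{(\mathbf g-mn_s\mathbf v_s)^2}{2mn_n}+\frac{mn_sv_s^2}{2}+\frac{\kappa}{2}\trc(\nabla P)^2 .
\end{equation}
Here $n_s+n_n=n$, $\kappa$ is the spin stiffness, and $\epsilon_0$ aligns $\hat n$ with $P$.

Under $\nabla z\to\nabla z+i\mathbf a\,\theta z$ with small $\mathbf a$, the quantity $m\mathbf v_s$ changes by $\mathbf a\,\trc(P\theta)$. The last term of Eq.~(\ref{ebose}) changes by $i\kappa\,\mathbf a\cdot\trc(\theta[P,\nabla P])$. By Eq.~(\ref{Jdef}), the reversible current of $\hat n$ is therefore
\begin{equation}\label{jbose}
\hat\mathbf j=\hat n\mathbf v_n+n_s\mathbf w\,P+i\kappa[P,\nabla P],\qquad \mathbf w=\mathbf v_s-\mathbf v_n .
\end{equation}
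In the same notation, the current of Ref.~\cite{ZZ} is
\begin{equation}\label{jZZ}
\hat\mathbf j_{\rm ZZ}=\hat n\mathbf v_n+n_s\mathbf w\,\frac{\hat n}{n}+\mathrm{const}\times i[\hat n,\nabla\hat n].
\end{equation}

The counterflow terms agree only if $\hat n=nP$. When $n_2>0$, as is generally the case at finite temperature, Eq.~(\ref{jZZ}) assigns a supercurrent to the uncondensed components and violates Eq.~(\ref{unbroken}). The source of the difference is the effective velocity $\mathbf v_s^0+n^a\mathbf v_s^a/n$ in the free energy of Ref.~\cite{ZZ}. Unless $n_2=0$, this velocity changes under a position-dependent unbroken rotation, although the order parameter does not.

Hartree--Fock theory provides a check. The occupation of an uncondensed component depends on the momentum $\mathbf k$ through $k^2/2m-\mathbf k\cdot\mathbf v_n$, so its current is $n_2\mathbf v_n$, as in Eq.~(\ref{jbose}). Such atoms behave like $^3$He impurities in superfluid $^4$He \cite{Khalatnikov}.

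\section{Stability of superflow}\label{sec:stab}
We return to an arbitrary phase and work in the rest frame of the normal fluid. Let $Q$ be a Hermitian matrix and $\mathcal U=e^{iQx}$. A \emph{uniform flow} is a state with constant $s$, constant $\mathbf g$ along $x$, $\phi=\mathcal U\phi_0$ and $\hat n=\mathcal U\hat n_0\mathcal U^\dagger$, in which
\begin{equation}\label{steady}
T=T_0,\qquad\mathbf v_n=0,\qquad\hat\mu=\mu_0I,\qquad E=0 .
\end{equation}
It solves Eqs.~(\ref{h1})--(\ref{h4}) with the time dependence $e^{-i\mu_0t}$. The condition $\hat\mu=\mu_0I$ says that U(N) is broken spontaneously and not by the ensemble. Unequal chemical potentials are discussed below.

By axial symmetry only $\hat J\equiv\hat J_x$ is nonzero, and the mass current is $g=m\,\trc\hat J$. By Eq.~(\ref{noether}), $\hat J$ is independent of $x$, so it commutes with $Q$. We call the flow \emph{stable} if the linearized equations have no exponentially growing mode.

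Let $F(\phi,\nabla\phi)$ be the local minimum of $\epsilon-T_0s-\mu_0n$ over $s$, $\mathbf g$ and $\hat n$. It is U(N) invariant, and $\partial F/\partial(\partial_j\phi)=\lambda_j$. Its Hessian $K$ with respect to $\nabla\phi$ is a Schur complement of the Hessian in (A), and so is positive definite. The simplest uniform flow is the \emph{pure counterflow} $Q=mwI$, with $s,\mathbf g,\hat n$ fixed by this minimization. It satisfies $E=0$ by Eq.~(\ref{noether}), because $\hat J$ is constant.

After the factor $\mathcal U$ is removed, the linearized equations have constant coefficients and can be solved at fixed wave vector $\mathbf q$. Let $\Lambda(\mathbf q)$ be the Hermitian form that gives the second variation of $\int F$ at this wave vector. Let $\mathcal S$ be the finite set of vectors $(Q_a-Q_b)\mathbf e_x$, where the $Q_a$ are the eigenvalues of $Q$. In the Appendix we prove that
\begin{equation}\label{count}
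\#\{\mbox{growing modes at }\mathbf q\}=\#\{\mbox{negative eigenvalues of }\Lambda(\mathbf q)\}
\end{equation}
for all $\mathbf q\notin\mathcal S$, with multiplicities counted. It remains to find $\Lambda$.

Every variation of $\phi$ is produced by a local rotation $U=e^{i\theta(\mathbf r)}$. By U(N) invariance,
\begin{eqnarray}
F(U\phi,\partial_j(U\phi))=F(\phi,\partial_j\phi+R_{a_j}\phi),\\
a_j=-iU^\dagger\partial_jU=\partial_j\theta-\frac i2[\theta,\partial_j\theta]+O(\theta^3).
\end{eqnarray}
The first-order change of $F$ is the total derivative $\trc(\hat J\partial_x\theta)$. The second-order change is
\begin{equation}\label{second}
F^{(2)}=\frac12K(R_{\nabla\theta}\phi,R_{\nabla\theta}\phi)-\frac i2\trc\left(\hat J\,[\theta,\partial_x\theta]\right).
\end{equation}
The commutator term has one gradient fewer than the stiffness term. It is absent for an Abelian symmetry, and it is not controlled by (A).

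Suppose first that $\hat J\propto I$. The commutator term then vanishes, so $\Lambda(\mathbf q)\ge0$. By Eq.~(\ref{count}) there is no growing mode for $\mathbf q\notin\mathcal S$. By continuity of the frequencies there is none on $\mathcal S$ either.

Suppose next that $\hat J$ has two different eigenvalues $J_1,J_2$. Choose corresponding unit eigenvectors $e_1,e_2$ that are also eigenvectors of $Q$, and take
\begin{equation}
\theta=\beta\left(e_2e_1^\dagger e^{ikx}+e_1e_2^\dagger e^{-ikx}\right).
\end{equation}
Then $[\theta,\partial_x\theta]=2ik\beta^2(e_1e_1^\dagger-e_2e_2^\dagger)$, and
\begin{equation}\label{neg}
F^{(2)}=\beta^2\left[k(J_1-J_2)+O(k^2)\right].
\end{equation}
This is negative for small $k$ of one sign. Once $\mathcal U$ is removed, the perturbation has the single wave vector $\mathbf q=(k+Q_1-Q_2)\mathbf e_x$, which lies outside $\mathcal S$ for small $k\neq0$. Equation~(\ref{count}) then gives a growing mode.

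For a pure counterflow we can count the modes. Here $\mathcal S=\{0\}$. Put $\theta=\Theta e^{i\mathbf q\cdot\mathbf r}+\Theta^\dagger e^{-i\mathbf q\cdot\mathbf r}$, with $\Theta$ a complex matrix taken modulo the complex span of $\mathfrak h$. In the eigenbasis of $\hat J$, the spatial average of Eq.~(\ref{second}) is
\begin{equation}\label{Lambda}
\Lambda(\mathbf q)=q^2K_{\mathbf q/q}(\Theta)+q_x\sum_{a,b}(J_b-J_a)|\Theta_{ab}|^2,
\end{equation}
where $K_{\mathbf q/q}$ is positive definite. The state is invariant under $H$, so $\hat J$ commutes with $\mathfrak h$, and $\mathfrak h$ lies in the kernel of the second form. Let the distinct eigenvalues of $\hat J$ have multiplicities $N_\alpha$. For $q_x\neq0$ the second form then has exactly
\begin{equation}\label{number}
\mathcal N=\sum_{\alpha<\beta}N_\alpha N_\beta
\end{equation}
negative directions. We diagonalize the two forms simultaneously, for a fixed direction of $\mathbf q$. The eigenvalues of $\Lambda$ become $q(q-q_l)$, and exactly $\mathcal N$ of the numbers $q_l$ are positive.

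We now ask when a flow with $\hat J=(g/mN)I$ and $g\neq0$ exists. If some $Z\in\mathfrak h$ has $\trc Z\neq0$, Eq.~(\ref{unbroken}) forces $g=0$.

Conversely, let all elements of $\mathfrak h$ be traceless. Denote by $\mathfrak c$ the space of Hermitian matrices that commute with $H$ and are orthogonal to $\mathfrak h$ in the trace inner product. It contains $I$. For $Q\in\mathfrak c$, take $\phi=\mathcal U\phi_0$ and fix $s,\mathbf g,\hat n$ by the minimization that defines $F$. The supercurrent at $x=0$ lies in $\mathfrak c$, by $H$ invariance and Eq.~(\ref{unbroken}). It is the gradient of the function $Q\mapsto F(\phi_0,\mathbf e_xR_Q\phi_0)$ on $\mathfrak c$. This gradient vanishes at $Q=0$ by isotropy, and its derivative there is positive definite because $K$ is. By the inverse function theorem, each small $g$ has a $Q$ for which $\hat J=(g/mN)I$. This current is independent of $x$. Equation~(\ref{noether}) gives $E=0$, so the state is a uniform flow.

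The trace condition has a topological form. In the exact sequence
\begin{equation}
\pi_1(H)\to\pi_1(U(N))=\mathbb Z\to\pi_1(X)\to\pi_0(H),
\end{equation}
the last group is finite, and the class of a loop in U(N) is the winding number of its determinant. If $\mathfrak h$ is traceless, no loop in $H$ winds, and $\pi_1(X)$ is infinite. Otherwise the determinant is a nontrivial character on a maximal torus of $H$. Some loop then winds, and $\pi_1(X)$ is finite.

We have thus established the main result of this paper.

\medskip\noindent\textbf{Theorem.} \textit{Consider Eqs.~(\ref{h1})--(\ref{h4}) in any phase $U(N)/H$, with $\hat\mu\propto I$ and under conditions (A) and (B).}
\begin{itemize}
\item[(i)] \textit{A uniform flow is stable if and only if $\hat J\propto I$.}
\item[(ii)] \textit{A pure counterflow has exactly $\mathcal N$ growing modes at small $q$ in every direction with $q_x\neq0$, where $\mathcal N$ is given by Eq.~(\ref{number}).}
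\item[(iii)] \textit{If every unbroken generator is traceless, or equivalently if $\pi_1(U(N)/H)$ is infinite, a stable uniform flow exists for every sufficiently small mass current. Otherwise every uniform flow with a nonzero mass current is unstable.}
\end{itemize}

Several consequences follow.

First, a Bose condensate with $N\ge2$ has the unbroken generator $I-P$, whose trace is $N-1$. It has no stable current. For a pure counterflow $\hat J=n_swP$, and $\mathcal N=N-1$. This explains the U(2) instability found in the model of Ref.~\cite{Amado} by symmetry, and establishes its analogue for every $N$, equation of state and set of transport coefficients.

Second, a symmetric or antisymmetric pair condensate has a stable current if and only if $\det\Delta\neq0$. Indeed, a generator $Z$ changes $\det\Delta$ by $2i\,\trc Z\det\Delta$, so $\mathfrak h$ is traceless when $\det\Delta\neq0$. If $\det\Delta=0$, there is a unit vector $e$ with $e^\dagger\Delta=0$, and $ee^\dagger$ is an unbroken generator of trace one. For $s$-wave paired fermions $\Delta$ is antisymmetric, and hence singular for odd $N$ \cite{Honerkamp,Cazalilla}. The critical current is therefore zero for every odd $N$, and nonzero for a fully paired state with even $N$. If $2r$ components are paired with equal gaps, then $H=Sp(2r)\times U(N-2r)$. In a pure counterflow, $H$ invariance and Eq.~(\ref{unbroken}) make $\hat J$ a multiple of the projector on the paired components. Thus $\mathcal N=2r(N-2r)$.

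Third, a quadratic Goldstone mode does not imply a vanishing critical current. Take $N=4$ and an antisymmetric $\Delta$ with two unequal nonzero gaps. Such a state minimizes, for instance, the invariant potential $(\trc\Delta^\dagger\Delta-a)^2+(|\det\Delta|-b)^2$ with $0<b<a^2/16$. Here $H=SU(2)\times SU(2)$ and $\hat n=\mathrm{diag}(n_1,n_1,n_2,n_2)$, and no symmetry makes $n_1$ equal to $n_2$. The number of quadratic modes is half the rank of the form $\trc(\hat n[\theta,\theta'])$ \cite{Watanabe,Hidaka}, which gives four. The Landau velocity $\min(\omega/q)$ at rest is thus zero. Nevertheless $\det\Delta\neq0$, so stable currents exist. In these flows the two pair condensates move at the velocities, generally different, for which they carry equal currents.

Fourth, no quadratic mode is needed for instability. For $N=4$ with equal gaps, $\hat n\propto I$ and all Goldstone modes are linear. The twist $Q=\mathrm{diag}(k,k,-k,-k)$, with each block acting on one pair, preserves $SU(2)\times SU(2)$. Hence $\hat J$ commutes with $Q$, and the state is a uniform flow. Since $\trc(\hat JQ)>0$ and $\trc Q=0$, it is unstable for arbitrarily small $k\neq0$. This parallels the absence of spin superfluidity in isotropic magnets \cite{Sonin}.

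All these instabilities occur with (A) and (B) satisfied. They do not contradict Ref.~\cite{Gouteraux}, where the Goldstone fields have a shift symmetry and the commutator term of Eq.~(\ref{second}) does not arise.

\section{Sound waves and spin waves}
We now compute the modes of the Bose condensate. Write $z=e^{imwx}(e_1+\eta)$ with $\eta\perp e_1$, and let $b$ and $\nu$ be the components of $\delta\hat n\,e_1$ and $\delta\hat\mu\,e_1$ perpendicular to $e_1$. The unbroken U$(N-1)$ separates $(\eta,b)$ from all other variables and makes the $N-1$ components equivalent. The second-order grand potential of a plane wave is
\begin{equation}\label{W}
W=\Lambda|\eta|^2+\frac{|b-\tilde M\eta|^2}{\chi},\qquad
\Lambda=\kappa q^2+n_s\mathbf w\cdot\mathbf q+O(w^2q^2),
\end{equation}
where $\chi>0$ and $\tilde M=M+O(wq)$. Its derivatives are $\nu=(b-\tilde M\eta)/\chi$ and $E_\perp=\Lambda\eta-\tilde M^*\nu$. Equations~(\ref{id2}) and (\ref{id3}), with their dissipative terms, become
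\begin{equation}\label{sw}
\omega\eta=\nu+iY_\perp,\qquad\omega b=M\nu+E_\perp-i\nabla\cdot\mathbf J'_\perp .
\end{equation}
By isotropy, the leading terms of the fluxes are $Y_\perp=-\gamma E_\perp+O(wq)\nu$ and $\mathbf J'_\perp=-\sigma\nabla\nu+O(w)E_\perp$. The coefficients $\gamma$ and $\sigma$ have positive real parts.

At $q=0$ the roots are $\omega=0$ and $\omega=-M(1+i\gamma M)/\chi$. The second is damped and describes the alignment of $\hat n$ with $P$. To follow the first, we count $q$ and $w$ as small quantities of the same order $\delta$. Then $\omega$ and $\nu/\eta$ are $O(\delta^2)$. The second of Eqs.~(\ref{sw}) gives $\omega=\Lambda/M+O(\delta^4)$. The first then gives $(1+i\gamma M)E_\perp=O(\delta^4)\eta$, so that $\nu=[\Lambda/M+O(\delta^4)]\eta$.

The imaginary part follows from the energy balance $2\,\mathrm{Im}\,\omega\;W=-D$. To leading order $W=\Lambda|\eta|^2$ and $D=2\,\mathrm{Re}\,\sigma\,q^2|\nu|^2$. We obtain
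\begin{equation}\label{omega}
\mathrm{Re}\,\omega=\frac{\kappa q^2+n_s\mathbf w\cdot\mathbf q}{M},\qquad
\mathrm{Im}\,\omega=-\frac{\mathrm{Re}\,\sigma}{M^2}\,q^2\left(\kappa q^2+n_s\mathbf w\cdot\mathbf q\right).
\end{equation}
At $w=0$ this is the quadratic spin wave with the $q^4$ damping of Ref.~\cite{HH}. The drift velocity relative to the normal fluid is $n_s\mathbf w/M$, whereas Eq.~(\ref{jZZ}) gives $n_s\mathbf w/n$.

Waves with $\mathbf q$ opposite to $\mathbf w$ grow for $q<n_sw/\kappa$. The fastest growth occurs at $q=3n_sw/4\kappa$, with the rate
\begin{equation}\label{rate}
\Gamma_{\max}=\frac{27}{256}\,\frac{\mathrm{Re}\,\sigma\,(n_sw)^4}{M^2\kappa^3}.
\end{equation}
The growth is caused by spin diffusion, and so it cannot appear in the ideal equations.

A difference $B=\mu_1-\mu_2>0$ between the chemical potentials of the condensed and uncondensed components restores stability. To first order it adds $-B(n_2+M|e_1^\dagger z|^2)$ to $F$, and hence $MB$ to $\Lambda$. Equation~(\ref{count}) remains valid in this case, as shown in the Appendix. To leading order in $B$, the critical counterflow is therefore
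\begin{equation}
w_c=\frac{2\sqrt{\kappa MB}}{n_s}.
\end{equation}

Finally, we consider sound at $w=0$ and neglect its damping. Let $\tilde s=s/n$ be the entropy per particle and $c=(N-1)n_2/n$ the fraction of atoms in the uncondensed components. Both the entropy and these atoms move with $\mathbf v_n$. Hence $\delta\tilde s/\tilde s=\delta c/c\equiv y$ in a sound wave, and $\partial_ty=(n_s/n)\nabla\cdot\mathbf w$. We also have $\partial_t\mathbf g=-\nabla p$, $m\partial_t\mathbf v_s=-\nabla\mu_1$ and $dp=sdT+nd\mu_1-nc\,dB$. These combine into
\begin{equation}
\partial_t^2\delta n=\frac{\nabla^2\delta p}{m},\qquad
\partial_t^2y=\frac{n_s}{mn_n}\nabla^2(\tilde s\,\delta T-c\,\delta B).
\end{equation}
Taking $n,\tilde s,c$ as independent variables and writing $\partial_y=\tilde s\,\partial_{\tilde s}+c\,\partial_c$, we find the velocities
\begin{eqnarray}
c_\pm^2=\frac12\left[a_{11}+a_{22}\pm\sqrt{(a_{11}-a_{22})^2+4a_{12}a_{21}}\right],\\
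a_{11}=\frac{\partial_np}{m},\qquad a_{21}=\frac{n_s}{mn_n}(\tilde s\,\partial_nT-c\,\partial_nB),\nonumber\\
a_{12}=\frac{\partial_yp}{m},\qquad a_{22}=\frac{n_s}{mn_n}(\tilde s\,\partial_yT-c\,\partial_yB).\nonumber
\end{eqnarray}
They have the form known for $^3$He--$^4$He solutions \cite{Khalatnikov}; see Ref.~\cite{Szirmai} for a related treatment of spin-1 gases. The result of Ref.~\cite{ZZ}, where the magnetization per particle does not oscillate, follows if all terms with an explicit factor $c$ are dropped. It misses the osmotic restoring force in second sound.

\section{Conclusions}
We have extended the hydrodynamics of a U(N) invariant superfluid to include dissipation and arbitrary internal order, and have corrected its spin current at partial polarization. At equal chemical potentials, a uniform flow is linearly stable exactly when the supercurrent is shared equally by all $N$ components. Whether a phase admits such a flow is decided by its unbroken generators and not by its Goldstone spectrum. This leads to an even--odd effect in SU(N) Fermi superfluids, and to stable currents in phases whose Landau velocity is zero.

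As in Ref.~\cite{ZZ}, thermal noise has been left out of the hydrodynamic equations. It may modify the rates in Eqs.~(\ref{omega}) and (\ref{rate}). The necessity of equal sharing is independent of this approximation, as the Appendix shows. We have not determined the nonlinear state into which an unstable flow evolves.

\section{Appendix}
In this Appendix, we prove the counting rule (\ref{count}) and then give a microscopic counterpart of the stability criterion.

\subsection{The number of growing modes}
The argument adapts the inertia theorem for matrices \cite{Carlson}. We allow the background chemical potential $\hat\mu_0$ to be any constant matrix that commutes with $Q$, and replace $\mu_0n$ by $\trc(\hat\mu_0\hat n)$ in the definition of $F$.

In the frame rotating with $e^{-i\hat\mu_0t}$, the matrix $\hat\mu$ in Eqs.~(\ref{id1})--(\ref{id4}) is replaced by $\hat\mu-\hat\mu_0$. The right-hand sides, with the dissipative terms included, are then linear in
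\begin{equation}
f=(T-T_0,\ \mathbf v_n,\ \hat\mu-\hat\mu_0,\ E),
\end{equation}
apart from the heating $D/T$, which is quadratic. The components of $f$ are the variational derivatives of $\int[\epsilon-T_0s-\trc(\hat\mu_0\hat n)]$, and they vanish in the background.

Remove the factor $\mathcal U$, and let $u=(\delta s,\delta\mathbf g,\delta\hat n,\delta\phi)$ be the amplitude at a wave vector $\mathbf q\notin\mathcal S$. To linear order,
\begin{equation}
f=\mathcal Wu,\qquad\partial_tu=-\mathcal Mf\equiv\mathcal Au,
\end{equation}
where the Hermitian matrix $\mathcal W$ is the Hessian of this functional. The cancellation noted after Eq.~(\ref{id4}) says that the reversible part of $\mathcal M$ is anti-Hermitian. Together with Eq.~(\ref{D}), this gives
\begin{equation}\label{lyap}
\frac{d}{dt}\left(u^\dagger\mathcal Wu\right)=-2D(f)\le0,
\end{equation}
with $D$ extended to a Hermitian form. The matrix $\mathcal A$ annihilates $\ker\mathcal W$, so it acts on the quotient by this kernel and has the same nonzero eigenvalues there. On the quotient, $\mathcal W$ is nondegenerate.

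We first show that $\mathcal A$ has no eigenvalue on the imaginary axis in the quotient. Suppose that $\mathcal Au=-i\omega u+u_0$, with $\omega$ real and $\mathcal Wu_0=0$. Then $u^\dagger\mathcal Wu$ is constant in time, so $D(f)=0$. By (B), all four forces vanish. Since $\mathbf q\neq0$, this gives $\delta T=0$, $\delta\mathbf v_n=0$ and $\delta E=0$. The traceless part $\hat\xi$ of $\delta\hat\mu$ obeys $\mathbf q\,\hat\xi+\mathbf e_x[Q,\hat\xi]=0$, and so vanishes because $\mathbf q\notin\mathcal S$. Hence $\delta\hat\mu=\zeta I$ for a number $\zeta$. Equations~(\ref{id1})--(\ref{id4}) now reduce to
\begin{equation}
\mathcal Au=-\zeta u_G,\qquad u_G=(0,\ i\mathbf q\,n,\ 0,\ R_I\phi_0).
\end{equation}
The vector $u_G$ is a local Galilean boost. By Eq.~(\ref{galilei}), the velocity component of $\mathcal Wu_G$ is $i\mathbf q/m\neq0$. But $-\zeta\mathcal Wu_G=-i\omega f$, and the velocity component of $f$ is zero. Therefore $\zeta=0$ and $f=0$, so $u$ vanishes in the quotient.

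The quotient thus splits into a growing subspace $V_+$ and a decaying subspace $V_-$. Integrating Eq.~(\ref{lyap}) over $t<0$ shows that $u^\dagger\mathcal Wu\le0$ on $V_+$. Integrating over $t>0$ shows that $u^\dagger\mathcal Wu\ge0$ on $V_-$. Let $d_-$ and $d_+$ be the numbers of negative and positive eigenvalues of $\mathcal W$. Nondegeneracy gives $\dim V_+\le d_-$ and $\dim V_-\le d_+$. Both sides of these inequalities add up to the dimension of the quotient, so $\dim V_+=d_-$.

By (A), the block of $\mathcal W$ acting on $(\delta s,\delta\mathbf g,\delta\hat n)$ is positive definite. Thus $d_-$ is the number of negative eigenvalues of its Schur complement. That complement is obtained by minimizing over these variables, so it equals $\Lambda(\mathbf q)$ up to a positive factor. This proves Eq.~(\ref{count}).

\subsection{The microscopic origin of the instability}
Consider bosons or fermions in a periodic box of length $L$ along $x$. Let the interaction be invariant under position-dependent U(N) rotations. This covers density--density interactions of any range and zero-range spin--spin interactions. Take any state of finite energy, pure or mixed, uniform or not. Let $j_a$ be the eigenvalues of the volume-averaged matrix of the $x$ current, and $n_a$ the mean densities in its eigenbasis.

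We use a twist argument of the kind introduced by Bloch \cite{Bohm} and applied to ground-state spin currents in Ref.~\cite{BrayAli}. The difference is that our twist can be arbitrarily close to the identity, so it also constrains metastable states. On the components $1$ and $2$, apply
\begin{equation}
U=\left(\begin{array}{cc}\cos\beta&i\sin\beta\,e^{-i\Phi}\\ i\sin\beta\,e^{i\Phi}&\cos\beta\end{array}\right),\qquad\Phi=kx+\Phi_0,\quad k=\pm\frac{2\pi}{L}.
\end{equation}
The entropy, particle number and interaction energy are unchanged. The kinetic energy changes by exactly
\begin{equation}
\int d^3r\left[\trc(a\,\hat j_x)+\frac{\trc(a^2\hat n)}{2m}\right],\qquad a=-iU^\dagger\partial_xU .
\end{equation}
The diagonal entries of $a$ are $\pm k\sin^2\beta$, its off-diagonal entries are proportional to $e^{\mp i\Phi}$, and $a^2=k^2\sin^2\beta$ on the two components. Averaged over $\Phi_0$, the change of energy per volume is
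\begin{equation}
\sin^2\beta\left[k(j_1-j_2)+\frac{k^2(n_1+n_2)}{2m}\right].
\end{equation}
If the bracket is negative, then for every small $\beta\neq0$ some $\Phi_0$ lowers the grand potential at $\hat\mu\propto I$. A state that is a local minimum with respect to such rotations must therefore satisfy
\begin{equation}
|j_a-j_b|\le\frac{\pi(n_a+n_b)}{mL}\qquad\mbox{for all }a,b .
\end{equation}
As $L\to\infty$ at fixed density, the mean current matrix of any such state becomes proportional to the identity. This holds at any temperature and interaction strength, and in the presence of vortices or textures.

\section{References}
\begin{thebibliography}{99}
\bibitem{Landau} Landau L D 1941 \textit{J. Phys. USSR} \textbf{5} 71
\bibitem{Khalatnikov} Khalatnikov I M 1965 \textit{An Introduction to the Theory of Superfluidity} (New York: Benjamin)
\bibitem{Ho} Ho T-L 1998 \textit{Phys. Rev. Lett.} \textbf{81} 742
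\bibitem{Honerkamp} Honerkamp C and Hofstetter W 2004 \textit{Phys. Rev. B} \textbf{70} 094521
\bibitem{Cazalilla} Cazalilla M A and Rey A M 2014 \textit{Rep. Prog. Phys.} \textbf{77} 124401
\bibitem{MerminHo} Mermin N D and Ho T-L 1976 \textit{Phys. Rev. Lett.} \textbf{36} 594
\bibitem{Halperin} Halperin B I 1975 \textit{Phys. Rev. B} \textbf{11} 178
\bibitem{Lebedev} Khalatnikov I M and Lebedev V V 1978 \textit{J. Low Temp. Phys.} \textbf{32} 789
\bibitem{Dzyaloshinskii} Dzyaloshinskii I E and Volovik G E 1980 \textit{Ann. Phys.} \textbf{125} 67
\bibitem{Jain} Jain A 2016 A theory for non-Abelian superfluid dynamics, arXiv:1610.05797
\bibitem{ZZ} Zhang Y-C and Zhang S 2024 Hydrodynamic equations for a U(N) invariant superfluid, arXiv preprint (May 2024)
\bibitem{BHM} Bhattacharyya P, Ho T-L and Mermin N D 1977 \textit{Phys. Rev. Lett.} \textbf{39} 1290
\bibitem{Amado} Amado I, Are\'an D, Jim\'enez-Alba A, Landsteiner K, Melgar L and Salazar Landea I 2013 Holographic superfluids and the Landau criterion, arXiv:1307.8100
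\bibitem{Arean} Are\'an D, Gout\'eraux B, Mefford E and Sottovia F 2024 \textit{J. High Energy Phys.} JHEP05(2024)272
\bibitem{Gouteraux} Gout\'eraux B and Mefford E 2024 Linear dynamical stability and the laws of thermodynamics, arXiv:2407.07939
\bibitem{Gavassino} Gavassino L 2025 Thermodynamic stability of superflows in General Relativity and Newtonian gravity, arXiv:2507.19985
\bibitem{Watanabe} Watanabe H and Murayama H 2012 \textit{Phys. Rev. Lett.} \textbf{108} 251602
\bibitem{Hidaka} Hidaka Y 2013 \textit{Phys. Rev. Lett.} \textbf{110} 091601
\bibitem{Sonin} Sonin E B 2010 \textit{Adv. Phys.} \textbf{59} 181
\bibitem{HH} Halperin B I and Hohenberg P C 1969 \textit{Phys. Rev.} \textbf{188} 898
\bibitem{Szirmai} Szirmai G and Sz\'epfalusy P 2011 Three fluid hydrodynamics of spin-1 Bose--Einstein condensates, arXiv:1112.3220
\bibitem{Carlson} Carlson D and Schneider H 1963 \textit{J. Math. Anal. Appl.} \textbf{6} 430
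\bibitem{Bohm} Bohm D 1949 \textit{Phys. Rev.} \textbf{75} 502
\bibitem{BrayAli} Bray-Ali N and Nussinov Z 2008 Conservation and persistence of spin currents and their relation to the Lieb--Schulz--Mattis twist operators, arXiv:0803.0984
\end{thebibliography}

\end{document}
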